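\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{\textbf{Remark}}

\newcommand{\p}{\mathbb{P}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}^{n}}
\newcommand{\D}{\operatorname{div}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\e}{\varepsilon}

\begin{document}

\title[A duality proof of $L^\infty$-estimates for the Stokes flow]{A duality proof of the $L^{\infty}$-estimates for the Stokes flow with data in divergence form}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{35Q35, 35K90}
\keywords{Stokes semigroup, Helmholtz projection, resolvent estimate, duality}

\begin{abstract}
We give a short direct proof of Abe's $L^{\infty}$-estimates for the composition $S(t)\p\partial$ of the Stokes semigroup, the Helmholtz projection and a spatial derivative. It covers bounded, exterior and general strongly admissible domains, and includes the bounds for second derivatives and pressure. The main step tests the resolvent equations against one solution of the dual problem in $L^{p}$, with $p$ close to one. Neither a blow-up argument nor the analyticity of the semigroup on bounded functions is needed.
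\end{abstract}

\maketitle

\section{Introduction and main results}

Let $\Omega$ be a domain in $\R$, $n\geq 2$. Our subject is the initial-boundary value problem
\begin{align*}
\partial_{t}v-\Delta v+\nabla q&=0\quad \textrm{in}\ \Omega\times (0,T), \tag{1.1}\\
\D v&=0\quad \textrm{in}\ \Omega\times (0,T), \tag{1.2}\\
v&=0\quad \textrm{on}\ \partial\Omega\times (0,T), \tag{1.3}\\
v&=v_0\ \ \textrm{on}\ \Omega\times \{t=0\}. \tag{1.4}
\end{align*}
We write $S(t)$ for its solution operator, $\p$ for the Helmholtz projection and $\Q=I-\p$. The symbol $\partial$ stands for any one of $\partial_1,\dots,\partial_n$, and $C^{1}_{0}(\Omega)$ is the $W^{1,\infty}$-closure of $C_c^{\infty}(\Omega)$. Our purpose is to give a simple proof of the following theorem of K. Abe \cite{A}, and of its two refinements in the same paper.

\begin{thm}
Assume that $\Omega$ is a bounded or an exterior domain of class $C^{3}$. Given $\alpha\in(0,1)$ and $T_0>0$, there is a constant $C$ with
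\begin{equation*}
\big\|S(t)\p\partial f\big\|_{L^{\infty}(\Omega)}\leq \frac{C}{t^{\frac{1-\alpha}{2}}}\|f\|_{L^{\infty}(\Omega)}^{1-\alpha}\|\nabla f\|_{L^{\infty}(\Omega)}^{\alpha} \tag{1.5}
\end{equation*}
for all $f\in C^{1}_{0}\cap W^{1,2}(\Omega)$ and $0<t\leq T_0$. For bounded $\Omega$ one can take $T_0=\infty$.
\end{thm}

The estimate (1.5) is the linear input for the construction of bounded mild solutions of the Navier-Stokes equations in \cite{A2}. Its analogue on $L^{p}$, $1<p<\infty$, is a consequence of the theory of the Stokes operator \cite{G}, \cite{FS}. The semigroup is also analytic on bounded solenoidal fields \cite{AG1}, \cite{AG2}, \cite{AGH}, \cite{GS}, but $\p$ is unbounded on $L^{\infty}$, so that (1.5) needs its own argument.

The refinements concern the quantity
\begin{equation*}
N(v,q)=|v|+t^{\frac12}|\nabla v|+t|\nabla^{2}v|+t|\partial_t v|+t|\nabla q|
\end{equation*}
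for $v=S(t)\p\partial f$ and $\nabla q=\Q\Delta v$. We define these operators on $L^{2}$. The resulting pair $(v,q)$ is also the $\tilde{L}^{p}$-solution of \cite{A} (see Section 3), and it is the $L^{p}$-solution when $\Omega$ is bounded or exterior \cite{FS}. Throughout, $\|\cdot\|_{p}$ is the norm of $L^{p}(\Omega)$ and
\begin{equation*}
[f]_{\alpha}=\sup_{x,y\in\Omega,\ x\neq y}\frac{|f(x)-f(y)|}{|x-y|^{\alpha}},\qquad \gamma=\frac{1-\alpha}{2}.
\end{equation*}

\begin{thm}
Under the assumptions of Theorem 1.1, and for $T_0<\infty$, there is a constant $C$ such that every $f\in C^{1}_{0}\cap W^{1,2}(\Omega)$ satisfies
\begin{equation*}
\sup_{0<t\leq T_0}t^{\gamma}\big\|N(v,q)\big\|_{\infty}(t)\leq C[f]_{\alpha}\leq 2C\|f\|_{\infty}^{1-\alpha}\|\nabla f\|_{\infty}^{\alpha}. \tag{1.6}
\end{equation*}
In particular, $t^{\gamma+s+|k|/2}\|\partial_t^{s}\partial_x^{k}S(t)\p\partial f\|_{\infty}$ obeys the same bound for $2s+|k|\leq 2$.
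\end{thm}

The general result is stated for strongly admissible domains. This is a condition on the Neumann problem for the Laplacian, recalled in Definition 2.1.

\begin{thm}
The conclusion of Theorem 1.2 is valid in every strongly admissible, uniformly $C^{3}$-domain.
\end{thm}

In \cite{A} these theorems are obtained by contradiction. Compactness of a blow-up sequence comes from H\"older estimates for (1.1)--(1.3) up to the boundary. The limit is excluded by a uniqueness theorem in a half space for solutions which may be unbounded at $t=0$, and that theorem rests on an $L^{1}$-theory. Further blow-up arguments treat the Neumann problem in bounded and exterior domains. More recently, Breit and Gaudin \cite{BG} developed resolvent estimates for bounded domains in Besov scales which include $B^{s}_{\infty,\infty}$ with $s<0$, by means of half-space formulas and flattening of the boundary. We use none of these results. The facts we quote are the $L^{p}$-theory for $1<p<\infty$, and classical regularity estimates for the Laplace and stationary Stokes equations.

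Here is the idea. We write $\p\partial f=\p\D F$ with a skew-symmetric $F$, and put the resolvent equation in the form
\begin{equation*}
\lambda u=\D\sigma,\qquad \sigma=\nabla u+F-\pi I.
\end{equation*}
Let $|\lambda|=1$ for the moment. Stationary estimates bound $[\sigma]_{\alpha}$ by $M=\|u\|_{\infty}+[F]_{\alpha}$. To compute $u(x_0)$, we test the equation against the dual solution with an approximate point source at $x_0$, cut off at a large distance $R$. In each error term the stress contributes $R^{\alpha}M$, the cut-off contributes $R^{-1}$, and the dual solution contributes an arbitrarily small power of $R$. Hence
\begin{equation*}
M\leq CR^{-\gamma}M+CR^{n+\alpha}[F]_{\alpha},
\end{equation*}
and a large $R$ closes the estimate. A similar, shorter duality argument gives the required bound for the Neumann problem in bounded and exterior domains at once.

Cutting off at a large multiple of $|\lambda|^{-1/2}$ and absorbing the errors is the method of Masuda and Stewart \cite{St}. Abe, Giga and Hieber \cite{AGH} adapted it to the Stokes resolvent with a bounded solenoidal force, and Geng and Shen \cite{GS} combined it with local estimates for the stationary system. These two papers are the closest to ours; in particular, our treatment of the term $III$ in Section 4 follows theirs. The description of the pressure by skew-symmetric matrices is taken from \cite{AG1}, \cite{A}. A representation by the Neumann function was used for the case $\alpha=0$ of the Neumann estimate in \cite{KLS}. Our contribution is to measure the stress in $C^{\alpha}$, which accommodates the force $\D F$, and to localize by duality, so that no resolvent estimate with prescribed divergence and no pointwise theory of the Neumann function is needed.

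Section 2 contains the estimates for the Helmholtz projection. Section 3 lists the known facts on the Stokes equations which we use. In Section 4 we prove the resolvent estimate, and in Section 5 we deduce Theorem 1.3, followed by Theorems 1.2 and 1.1.

\section{Admissible domains and the Helmholtz projection}

In this section we isolate the one property of $\Omega$ that enters the proof, the estimate (2.3), and verify it for the domains in Theorems 1.1--1.3. We then reduce $\partial f$ to a skew-symmetric force.

\subsection{\rm{The Neumann problem}}\mbox{}

From now on $\alpha\in(0,1)$ is fixed and $\Omega$ is a uniformly $C^{3}$-domain. This means that there are $a,b,K>0$ such that, after a rigid motion taking any given boundary point to the origin, the part of $\Omega$ in $\{|y'|<a,\ |y_n-h(y')|<b\}$ is given by $y_n>h(y')$, where $h(0)=0$, $\nabla' h(0)=0$ and $\|h\|_{C^{3}}\leq K$. We denote by $r_0\leq 1$ a sufficiently small radius depending on $a,b,K$, by $d(x)$ the distance to $\partial\Omega$, and by $\nu$ the outward unit normal.

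We set $\nabla u=(\partial_k u^{i})_{ik}$ and $(\D A)^{i}=\sum_k\partial_kA_{ik}$. Products of complex vectors and matrices are bilinear. Let
\begin{equation*}
\tilde{L}^{p}=L^{p}\cap L^{2}\quad (2\leq p<\infty),\qquad \tilde{L}^{p}=L^{p}+L^{2}\quad (1<p<2).
\end{equation*}
The projection $\Q$ is bounded on $\tilde{L}^{p}(\Omega)$ for $1<p<\infty$ \cite{FKS1}.

\begin{defn}[\cite{A}]
The domain $\Omega$ is \textit{admissible for} $\alpha$ if there is a constant $C$ such that $\|d^{1-\alpha}\nabla\Phi\|_{\infty}\leq C[A]_{\alpha}$ whenever $A\in C^{\alpha}(\overline{\Omega})$ is skew-symmetric, $d^{1-\alpha}\nabla\Phi$ is bounded, and
\begin{equation*}
\int_{\Omega}\nabla\Phi\cdot\nabla\varphi\dd x=-\int_{\partial\Omega}A\nu\cdot\nabla\varphi\dd\mathcal{H}\quad\textrm{for all}\ \varphi\in C^{1}_{c}(\overline{\Omega}). \tag{2.1}
\end{equation*}
It is \textit{strongly admissible} if this holds for each $\alpha\in(0,1)$, together with a variant for $\alpha=0$ which we shall not need.
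\end{defn}

Let $X$ be the space of skew-symmetric matrix fields which belong to $W^{1,p}(\Omega)$ for all $p\in[2,\infty)$. By the Sobolev embedding, $X\subset C^{\alpha}(\overline{\Omega})$. If $A$ lies in $X$ or is a constant skew-symmetric matrix, then
\begin{equation*}
\int_{\Omega}\D A\cdot\nabla\varphi\dd x=\int_{\partial\Omega}A\nu\cdot\nabla\varphi\dd\mathcal{H}\quad\textrm{for}\ \varphi\in C^{1}_{c}(\overline{\Omega}). \tag{2.2}
\end{equation*}
Indeed, $A:\nabla^{2}\varphi=0$ for smooth $\varphi$, and the general case follows by density. In particular, $\nabla\Phi=\Q\D A$ is harmonic in $\Omega$. The property of $\Omega$ which we use is
\begin{equation*}
\big\|d^{1-\alpha}\,\Q\D A\big\|_{\infty}\leq C[A]_{\alpha}\quad\textrm{for all}\ A\in X. \tag{2.3}
\end{equation*}

\begin{prop}
If $\Omega$ is admissible for $\alpha$, then (2.3) holds.
\end{prop}

\begin{proof}
Let $\nabla\Phi=-\Q\D A$. By (2.2), it satisfies (2.1). It is harmonic and belongs to $L^{p}$ for $p=n/(1-\alpha)$. The mean-value property on $B_x(d(x))$ gives $|\nabla\Phi(x)|\leq Cd(x)^{\alpha-1}\|\nabla\Phi\|_{p}$, so Definition 2.1 applies.
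\end{proof}

\subsection{\rm{Bounded and exterior domains}}\mbox{}

We use two classical facts for such domains. First, $\Q$ is bounded on $L^{s}(\Omega)$ for $1<s<\infty$ \cite{SS}. Secondly, let $y\in\partial\Omega$ and $r\leq r_0$. If $\Psi$ is harmonic in $\Omega\cap B_y(r)$ and $\partial\Psi/\partial\nu=0$ on $\partial\Omega\cap B_y(r)$, then
\begin{equation*}
|\nabla\Psi(y)|\leq C_s\,r^{-\frac{n}{s}}\|\nabla\Psi\|_{L^{s}(\Omega\cap B_y(r))},\qquad 1<s<\infty. \tag{2.4}
\end{equation*}
This is the local $W^{2,s}$-estimate \cite[Section 15]{ADN} at scale $r$, iterated with the Sobolev embedding and combined with the Poincar\'e inequality.

\begin{prop}
The estimate (2.3) holds in bounded and exterior domains of class $C^{3}$.
\end{prop}

\begin{proof}
Fix $x\in\Omega$, put $\delta=d(x)$, and let $\bar{x}\in\partial\Omega$ be a nearest point. Choose $\eta\in C_c^{\infty}(B_x(\delta/2))$, radial about $x$, with integral one and $|\eta|\leq C\delta^{-n}$. Set $\nabla\Psi=\Q(\eta e_i)$. Then $\Delta\Psi=\partial_i\eta$ and $\partial\Psi/\partial\nu=0$, so that $\Psi\in C^{1}(\overline{\Omega})$. The mean-value property and the symmetry of $\Q$ yield
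\begin{equation*}
(\Q\D A)^{i}(x)=\int_{\Omega}\D A\cdot\nabla\Psi\dd y=\int_{\partial\Omega}\big(A-A(\bar{x})\big)\nu\cdot\nabla\Psi\dd\mathcal{H}. \tag{2.5}
\end{equation*}
Here we used (2.2) with $\varphi=\Psi$. This is allowed when $A$ has bounded support, and both sides are continuous in $A\in W^{1,2}$ because $\nabla\Psi\in L^{2}$ and $\partial\Omega$ is compact. The constant $A(\bar{x})$ contributes nothing, by (2.2) applied to $\Psi$ cut off at infinity.

For $1<p<\infty$ and $1/p+1/p'=1$ we have $\|\nabla\Psi\|_{p'}\leq C\delta^{-n/p}$. If $y\in\partial\Omega$, the ball $B_y(|x-y|/2)$ does not meet the support of $\eta$. Hence (2.4) gives
\begin{equation*}
|\nabla\Psi(y)|\leq C\delta^{-\frac{n}{p}}\min\{|x-y|,1\}^{-n+\frac{n}{p}}. \tag{2.6}
\end{equation*}
Suppose that $\delta\leq1$, and take $p>n/(1-\alpha)$. On $\partial\Omega$ we have $\delta\leq|x-y|\leq C$ and $|y-\bar{x}|\leq2|x-y|$. Thus (2.5) is bounded by
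\begin{equation*}
C[A]_{\alpha}\,\delta^{-\frac{n}{p}}\int_{\partial\Omega}|x-y|^{\alpha-n+\frac{n}{p}}\dd\mathcal{H}(y)\leq C[A]_{\alpha}\,\delta^{\alpha-1},
\end{equation*}
since the exponent in the integral is less than $1-n$. If $\delta>1$, we take $p=2$ in (2.6) and bound (2.5) by $C[A]_{\alpha}\delta^{-n/2}\leq C[A]_{\alpha}\delta^{\alpha-1}$.
\end{proof}

\subsection{\rm{Reduction to a skew-symmetric force}}\mbox{}

\begin{prop}
For $f\in C^{1}_{0}\cap W^{1,2}(\Omega)$ there is $F\in X$ with $\p\partial f=\p\D F$ and
\begin{equation*}
[F]_{\alpha}\leq C[f]_{\alpha},\qquad [f]_{\alpha}\leq2\|f\|_{\infty}^{1-\alpha}\|\nabla f\|_{\infty}^{\alpha}. \tag{2.7}
\end{equation*}
\end{prop}

\begin{proof}
The zero extension of $f$ lies in $W^{1,2}\cap W^{1,\infty}(\R)$ and has the same H\"older semi-norm as $f$. The second inequality follows from $|f(x)-f(y)|\leq\min\{2\|f\|_{\infty},|x-y|\,\|\nabla f\|_{\infty}\}$.

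Let $T_{ik}$ be the Fourier multiplier with symbol $\xi_i\xi_k/|\xi|^{2}$. It is bounded on $W^{1,p}(\R)$ for $1<p<\infty$. Moreover $[T_{ik}f]_{\alpha}\leq C[f]_{\alpha}$, by the H\"older estimate for the Newton potential \cite[Lemma 4.4]{GT}, applied to cut-offs of $f$ on balls whose radii tend to infinity. For $\partial=\partial_j$ put $F_{ik}=T_{jk}f^{i}-T_{ji}f^{k}$. A comparison of symbols shows that $\D F=\partial_jf-\nabla\sum_kT_{jk}f^{k}$, and $\p$ annihilates the last term.
\end{proof}

\section{Known estimates for the Stokes equations}

In this section we state the two results on the Stokes equations on which the proof relies. Both hold in any uniformly $C^{3}$-domain. The first concerns the resolvent problem
\begin{equation*}
\lambda u-\Delta u+\nabla\pi=g,\quad \D u=0\quad\textrm{in}\ \Omega,\qquad u=0\quad\textrm{on}\ \partial\Omega, \tag{3.1}
\end{equation*}
for $\lambda$ in $\Sigma=\{\lambda\in\mathbb{C}\ |\ |\lambda|\geq1,\ |\arg\lambda|\leq3\pi/4\}$. It is due to Farwig, Kozono and Sohr \cite[Theorem 1.3]{FKS2}.

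\begin{prop}
Let $1<p<\infty$, $\lambda\in\Sigma$ and $g\in\tilde{L}^{p}(\Omega)$. Then (3.1) has a unique solution with $u$ in the domain of the Stokes operator on $\tilde{L}^{p}$ and $\nabla\pi\in\tilde{L}^{p}$. It satisfies
\begin{equation*}
\|\lambda u\|_{\tilde{L}^{p}}+\|\nabla^{2}u\|_{\tilde{L}^{p}}+\|\nabla\pi\|_{\tilde{L}^{p}}\leq C_p\|g\|_{\tilde{L}^{p}}, \tag{3.2}
\end{equation*}
with $C_p$ independent of $\lambda$ and $g$.
\end{prop}

For $p\geq2$ the solution belongs to $W^{2,p}\cap W^{2,2}$, and $\p u=u$. Since $\tilde{L}^{p}\subset L^{2}\subset\tilde{L}^{p'}$, uniqueness shows that the solutions for different exponents coincide. The same is then true for the semigroups $S(t)$ generated on these spaces.

The second result is the regularity theory of the stationary system.

\begin{prop}
Let $u\in W^{1,\infty}(\Omega)$ and $\pi\in L^{2}_{\mathrm{loc}}(\overline{\Omega})$ be a weak solution of
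\begin{equation*}
-\Delta u+\nabla\pi=g+\D F,\quad \D u=0\quad\textrm{in}\ \Omega,\qquad u=0\quad\textrm{on}\ \partial\Omega.
\end{equation*}
Then, for $0<r\leq r_0$ and with $C$ independent of $r$,
\begin{equation*}
\|\nabla u\|_{\infty}+r^{\alpha}[\nabla u]_{\alpha}\leq C\big(r^{-1}\|u\|_{\infty}+r\|g\|_{\infty}+r^{\alpha}[F]_{\alpha}\big). \tag{3.3}
\end{equation*}
If $F=0$, then also
\begin{equation*}
\|\nabla^{2}u\|_{\infty}+\|\nabla\pi\|_{\infty}\leq C\big(r^{-2}\|u\|_{\infty}+r^{-1}\|\nabla u\|_{\infty}+\|g\|_{\infty}+r\|\nabla g\|_{\infty}\big). \tag{3.4}
\end{equation*}
\end{prop}

Both inequalities are local: they hold with the left-hand side taken over $\Omega\cap B_x(r/2)$ and the right-hand side over $\Omega\cap B_x(r)$. In that form (3.3) is the interior and boundary Schauder estimate, combined with the Caccioppoli inequality \cite{GM} (see also \cite[Section 2.4]{GX}). The inequality (3.4) is the local $W^{3,s}$-estimate \cite[Sections IV.4 and IV.5]{Gal} for some $s>n$, followed by the Sobolev embedding. The pressure on the right-hand side of the cited estimate, normalized to mean zero, is bounded in $L^{s}$ in terms of $\nabla u$ and $g$ by the Ne\v{c}as inequality. To obtain the stated forms one takes the supremum over $x$; for points at distance at least $r/2$, the H\"older quotient of $\nabla u$ is at most $Cr^{-\alpha}\|\nabla u\|_{\infty}$.

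\section{A resolvent estimate by duality}

This section contains the main step, Lemma 4.2. We begin with three elementary inequalities on the pieces of $\Omega$ to which we localize.

\begin{prop}
For $x_0\in\Omega$ and $r\leq r_0$ there is an open set $D$ with $\Omega\cap B_{x_0}(r)\subset D\subset\Omega\cap B_{x_0}(14r)$ such that
\begin{align*}
\|\varphi-\varphi_D\|_{L^{1}(D)}&\leq Cr\|\nabla\varphi\|_{L^{1}(D)}, \tag{4.1}\\
\|\varphi\|_{L^{1}(\partial\Omega)}&\leq C\|\nabla\varphi\|_{L^{1}(D)}\quad\textrm{if}\ \operatorname{spt}\varphi\subset B_{x_0}(r), \tag{4.2}\\
\sup_{x,y\in D}|\varphi(x)-\varphi(y)|&\leq Cr^{\alpha}\|d^{1-\alpha}\nabla\varphi\|_{\infty}. \tag{4.3}
\end{align*}
Here $\varphi_D$ is the mean of $\varphi$ over $D$, and $C$ is independent of $x_0$ and $r$.
\end{prop}

\begin{proof}
If $d(x_0)\geq2r$, take $D=B_{x_0}(r)$, on which $d\geq r$. Otherwise use the coordinates at a nearest boundary point and take
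\begin{equation*}
D=\{|y'|<3r,\ 0<y_n-h(y')<6r\}.
\end{equation*}
For small $r_0$ we have $|\nabla'h|\leq1$ and $d(y)\geq(y_n-h(y'))/2$ on $D$. The map $y\mapsto(y',y_n-h(y'))$ takes $D$ to a cylinder, and (4.1) is the Poincar\'e inequality there. Integration along vertical segments gives (4.2). For (4.3), move vertically from $x$ and from $y$ to the top of $D$, and join the two endpoints along the top, where $d\geq3r$. The integral of $d^{\alpha-1}$ over this path is at most $Cr^{\alpha}$.
\end{proof}

\begin{lem}
Let $\Omega$ be a uniformly $C^{3}$-domain satisfying (2.3). There are constants $\lambda_0\geq1$ and $C$ such that, for $F\in X$ and $\lambda\in\Sigma$ with $|\lambda|\geq\lambda_0$, the solution of (3.1) for $g=\D F$ satisfies
\begin{equation*}
|\lambda|^{\frac{1+\alpha}{2}}\|u\|_{\infty}+|\lambda|^{\frac{\alpha}{2}}\|\nabla u\|_{\infty}\leq C[F]_{\alpha}. \tag{4.4}
\end{equation*}
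\end{lem}

\begin{proof}
By Proposition 3.1, $u\in W^{2,p}(\Omega)$ for all $p\in[2,\infty)$. Hence, with $\e=|\lambda|^{-1/2}$, the number
\begin{equation*}
M=\e^{-1-\alpha}\|u\|_{\infty}+[F]_{\alpha}
\end{equation*}
is finite. Let $R\geq2$ be a parameter and assume that $r=R\e\leq r_0$. Fix $x_0\in\Omega$ and let $D$ be the set in Proposition 4.1. Until $R$ is chosen, the constants are independent of $R$, $\lambda$, $x_0$ and $F$.

\medskip\noindent
\textit{Step 1. The stress.} We apply (3.3) with radius $\e$ and with $-\lambda u$ in the place of $g$, and obtain
\begin{equation*}
\e^{-\alpha}\|\nabla u\|_{\infty}+[\nabla u]_{\alpha}\leq CM. \tag{4.5}
\end{equation*}
The field $A=F+\nabla u-(\nabla u)^{T}$ belongs to $X$. Since $\D u=0$, the equation reads $\lambda u+\nabla\pi=\D A$, so that $\nabla\pi=\Q\D A$. By (2.3) and (4.5), $\|d^{1-\alpha}\nabla\pi\|_{\infty}\leq CM$. Put
\begin{equation*}
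F_0=F-F(x_0),\qquad \sigma=\nabla u+F_0-\big(\pi-\pi(x_0)\big)I.
\end{equation*}
From (4.3), (4.5) and $\e\leq r$ we conclude that
\begin{equation*}
\lambda u=\D\sigma,\qquad |\sigma|+|\nabla u|+r^{-1}|u|\leq Cr^{\alpha}M\quad\textrm{in}\ D. \tag{4.6}
\end{equation*}

\medskip\noindent
\textit{Step 2. The dual solution.} Let $B=B_{x_0}(\e/R)$ and $\zeta=|B|^{-1}1_{B\cap\Omega}\,e_i$. The zero extension of $u$ is Lipschitz on $\R$, so (4.5) gives
\begin{equation*}
\Big|u^{i}(x_0)-\int_{\Omega}u\cdot\zeta\dd x\Big|\leq C\e^{1+\alpha}R^{-1}M. \tag{4.7}
\end{equation*}
Let $(w,\rho)$ solve (3.1) with the force $\zeta$, normalized by $\rho_D=0$. We use (3.2) with the exponent $p'$ conjugate to $p=2n/\gamma$. We have $\|\zeta\|_{p'}\leq C(R/\e)^{n/p}$. As $r\leq1$ and $p>2$, the H\"older inequality gives $\|\cdot\|_{L^{1}(D)}\leq Cr^{n/p}\|\cdot\|_{\tilde{L}^{p'}}$. Therefore
\begin{equation*}
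\int_{D}\big(|\lambda w|+|\nabla\rho|\big)\dd x\leq CR^{\frac{2n}{p}}=CR^{\gamma}. \tag{4.8}
\end{equation*}
By (3.2) with the exponent two, $\|\nabla w\|_{2}^{2}\leq\|\Delta w\|_{2}\|w\|_{2}\leq C\e^{2}\|\zeta\|_{2}^{2}$. Hence
\begin{equation*}
\int_{D}|\nabla w|\dd x\leq Cr^{\frac n2}\,\e\,(R/\e)^{\frac n2}=C\e R^{n}. \tag{4.9}
\end{equation*}

\medskip\noindent
\textit{Step 3. Testing.} Take $\theta\in C_c^{\infty}(B_{x_0}(r))$ with $\theta=1$ on $B_{x_0}(r/2)\supset B$ and $|\nabla^{k}\theta|\leq Cr^{-k}$ for $k\leq2$. Both $u$ and $w$ are solenoidal and vanish on $\partial\Omega$. Integrating by parts, and using $\lambda u=\D\sigma$ in the first line, we find
\begin{align*}
\int_{\Omega}\theta u\cdot\lambda w\dd x&=-\int_{D}\theta(\nabla u+F_0):\nabla w\dd x-\int_{D}w\cdot\sigma\nabla\theta\dd x,\\
-\int_{\Omega}\theta u\cdot\Delta w\dd x&=\int_{D}\theta\,\nabla u:\nabla w\dd x-\int_{D}w\cdot\big((\nabla u)\nabla\theta+u\Delta\theta\big)\dd x,\\
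\int_{\Omega}\theta u\cdot\nabla\rho\dd x&=-\int_{D}\rho\,u\cdot\nabla\theta\dd x.
\end{align*}
The left-hand sides add up to $\int_{\Omega}u\cdot\zeta\dd x$, and the terms $\theta\,\nabla u:\nabla w$ cancel. Thus
\begin{align*}
-\int_{\Omega}u\cdot\zeta\dd x&=\int_{D}\theta F_0:\nabla w\dd x+\int_{D}w\cdot\big((\sigma+\nabla u)\nabla\theta+u\Delta\theta\big)\dd x+\int_{D}\rho\,u\cdot\nabla\theta\dd x\\
&=:I+II+III.
\end{align*}
Since $|F_0|\leq Cr^{\alpha}[F]_{\alpha}$ in $D$, (4.9) gives
\begin{equation*}
|I|\leq C\e^{1+\alpha}R^{n+\alpha}[F]_{\alpha}.
\end{equation*}
By (4.6),
\begin{equation*}
|\lambda\, II|\leq Cr^{\alpha-1}M\int_{D}|\lambda w|\dd x.
\end{equation*}
For the last term we use the equation once more. With $\varphi=\rho\nabla\theta$,
\begin{equation*}
\lambda\, III=\int_{\Omega}\D\sigma\cdot\varphi\dd x=\int_{\partial\Omega}\sigma\nu\cdot\varphi\dd\mathcal{H}-\int_{D}\sigma:\nabla\varphi\dd x.
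\end{equation*}
The field $\sigma$ is continuous up to the boundary. So (4.6), (4.2) and (4.1) give
\begin{equation*}
|\lambda\, III|\leq Cr^{\alpha}M\int_{D}|\nabla\varphi|\dd x\leq Cr^{\alpha-1}M\int_{D}|\nabla\rho|\dd x.
\end{equation*}
Since $\e^{2}r^{\alpha-1}=\e^{1+\alpha}R^{-2\gamma}$, it follows from (4.8) that
\begin{equation*}
|II|+|III|\leq C\e^{1+\alpha}R^{-\gamma}M.
\end{equation*}

We combine these bounds with (4.7) and take the supremum over $x_0$ and $i$. The result is
\begin{equation*}
M\leq C_1R^{-\gamma}M+C_1R^{n+\alpha}[F]_{\alpha}.
\end{equation*}
Now fix $R\geq2$ with $C_1R^{-\gamma}\leq1/2$, and put $\lambda_0=(R/r_0)^{2}$. For $|\lambda|\geq\lambda_0$ the assumption $r\leq r_0$ is satisfied, and $M\leq C[F]_{\alpha}$. Together with (4.5), this is (4.4).
\end{proof}

\section{Estimates for the Stokes flow}

It remains to pass from the resolvent to the semigroup. We treat general domains first and then specialize.

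\begin{proof}[Proof of Theorem 1.3]
By Proposition 2.2, $\Omega$ satisfies (2.3). Choose $F$ by Proposition 2.4, and let $u_{\lambda}$ be the solution of (3.1) for $g=\D F$. Let $\Gamma$ be the boundary of $\{|z|>\lambda_0T_0,\ |\arg z|<3\pi/4\}$, oriented upwards. For $0<t\leq T_0$, Lemma 4.2 applies to every $\lambda\in t^{-1}\Gamma$. The function $v=S(t)\p\partial f=S(t)\p\D F$ is given in $L^{2}$ by
\begin{equation*}
\partial_t^{s}v(t)=\frac{1}{2\pi i}\int_{t^{-1}\Gamma}\lambda^{s}e^{\lambda t}u_{\lambda}\dd\lambda,\qquad s=0,1.
\end{equation*}
By (4.4), (2.7) and the substitution $z=\lambda t$, we obtain for $s,k\in\{0,1\}$
\begin{equation*}
\big\|\partial_t^{s}\nabla^{k}v(t)\big\|_{\infty}\leq C[f]_{\alpha}\int_{t^{-1}\Gamma}|e^{\lambda t}|\,|\lambda|^{s+\frac{k-1-\alpha}{2}}\,|\mathrm{d}\lambda|=C'\,t^{-\gamma-s-\frac k2}[f]_{\alpha}. \tag{5.1}
\end{equation*}
At each fixed time, $(v,q)$ solves the stationary system with the force $-\partial_tv$. We apply (3.4) with $r=r_0(t/T_0)^{1/2}$. By (5.1), each of the four terms on its right-hand side is at most $Ct^{-\gamma-1}[f]_{\alpha}$. Hence
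\begin{equation*}
\|\nabla^{2}v(t)\|_{\infty}+\|\nabla q(t)\|_{\infty}\leq Ct^{-\gamma-1}[f]_{\alpha}.
\end{equation*}
This, (5.1) and (2.7) prove (1.6).
\end{proof}

\begin{rem}
Strong admissibility entered only through (2.3), and only for the exponent $\alpha$ under consideration. Admissibility for $\alpha=0$, which controls the pressure in \cite{A}, is not used.
\end{rem}

\begin{proof}[Proof of Theorems 1.2 and 1.1]
Bounded and exterior domains of class $C^{3}$ are uniformly $C^{3}$, and they satisfy (2.3) by Proposition 2.3. The preceding proof therefore gives Theorem 1.2, and (1.5) for every finite $T_0$.

Let $\Omega$ be bounded and $p>n$. The Stokes operator on $L^{p}_{\sigma}$ is invertible, has its domain in $W^{2,p}$, and generates a bounded analytic semigroup \cite{G}. Thus $\|S(t)\|_{L^{p}_{\sigma}\to W^{2,p}}\leq Ce^{-\mu t}$ for $t\geq1$ and some $\mu>0$. For $t\geq2$, the Sobolev embedding and (1.5) at time one give
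\begin{equation*}
\|v(t)\|_{\infty}\leq Ce^{-\mu t}\|v(1)\|_{p}\leq Ce^{-\mu t}\|v(1)\|_{\infty}\leq Ce^{-\mu t}\|f\|_{\infty}^{1-\alpha}\|\nabla f\|_{\infty}^{\alpha}.
\end{equation*}
Since $e^{-\mu t}\leq Ct^{-\gamma}$, the estimate (1.5) holds with $T_0=\infty$.
\end{proof}

\end{document}
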